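# RENEWAL DEPARTURES FROM A SINGLE-SERVER QUEUE: A COMPENSATOR APPROACH AND TWO NEW BURKE THEOREMS

Claude

*Autonomous unpublished manuscript*

Consider a first-in first-out queue with one server and i.i.d. service times, fed by an arbitrary arrival process that is independent of the services. When do the departures form a renewal process?

We give the complete answer. Set aside constant service and a server that is never idle. Then, up to a shift, the service law must be exponential, the negative logarithm of a generalized arcsine law (up to scale), or a $q$-analogue of the latter that contains the geometric law. The interdeparture law must be an exponential tilt of the service law. Every such pair is realized by an explicit stationary arrival process. Thus the natural converse of Burke's theorem fails for general arrivals, and the exceptions form exactly two families.

**1. Introduction.** This paper concerns a classical question from queueing theory. Customers are served one at a time, in order, with i.i.d. service times. The only assumption on the arrival times is that they are independent of the service times. For which service laws can the interdeparture times be i.i.d.? And which arrival processes make them so?

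*Arrivals $a_k$, services $S_k$, departures $d_k$.* Let $S_1,S_2,\dots$ be i.i.d. with law $\sigma$ on $[0,\infty)$, and let $a=(a_k)_{k\ge1}$ be a sequence of real random variables independent of them. Put
$$
d_0=0,\qquad d_k=\max(d_{k-1},a_k)+S_k,\qquad D_k=d_k-d_{k-1}. \tag{1}
$$
Negative $a_k$ stand for customers already present. A stationary G/GI/1 queue, seen from one of its departures, is therefore a special case.

We call $(\sigma,\pi)$ a *renewal pair* if, for some arrival sequence, the $D_k$ are i.i.d. with law $\pi$. The pair is *trivial* if $\pi=\sigma$, so that the server is never idle, or if $\sigma$ is a point mass.

Let $m=\min\operatorname{supp}\sigma$. Replacing $S_k,a_k,d_k$ by $S_k-m$, $a_k-(k-1)m$, $d_k-km$ preserves (1) and shifts both $\sigma$ and $\pi$ by $-m$. Next, replacing $a_k$ by $\max(0,a_1,\dots,a_k)$ changes no departure. We may thus work with the *normalized* system, in which
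$$
0\in\operatorname{supp}\sigma,\qquad 0\le a_1\le a_2\le\cdots .
$$

### 1.1. Problems and previous work.

*Problem 1: Characterizing the queues with renewal output.* This is one of the characterization problems in Daley's survey [6] of the output of queues with general arrival processes.

*Problem 1A: Output theorems.* Burke [4] proved that the stationary M/M/1 queue has Poisson output. Hsu and Burke [13] proved the geometric analogue, and Draief, Mairesse and O'Connell [8] treat both cases together. Martin [18] obtained Bernoulli–geometric versions for a dual batch model, whose output is a different sequence from $(D_k)$. For the recursion (1), we know of no earlier nontrivial renewal pairs other than shifts of the exponential and geometric ones.

*Problem 1B: Converses.* Disney, Farrell and de Morais [7] characterized the M/G/1 queues with renewal output. Daley [5] and Laslett [16] treated GI/M/1 queues. Berman and Westcott [2] showed, for a large class of queues with renewal input, that a renewal output must have the same interval law as the input. All these converses assume renewal arrivals. We know of none that allows both a general input and a general service law.

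*Problem 2: Finding the input.* General inputs matter. The input of one station is often the output of another, and in a timing channel it is designed by a sender [1, 19]. Given $\sigma$ and $\pi$, one would like to know all inputs that produce a renewal output with law $\pi$.

### 1.2. Our approach and main results.

Our problem can be phrased in terms of an idea of Guo and Zeng [12]. On a stochastic interval where an observer's information is frozen, Bayes' formula expresses a compensator through the conditional law of the hidden state at the left endpoint. They use this to compute default intensities. Our question runs in the opposite direction. For an observer who sees only departures, a renewal output prescribes the compensators, and we recover the hidden state from the departure law. A second computation, run backward in time, then determines $\sigma$.

*Main results.* Write $(y)_n=\prod_{0\le i<n}(1-yq^i)$ for $0\le n\le\infty$.

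THEOREM 1.1. *Let $0\in\operatorname{supp}\sigma$. Then $(\sigma,\pi)$ is a nontrivial renewal pair if and only if*
$$
\pi(dx)=\rho\,e^{\theta x}\sigma(dx)\quad\text{for some }\theta>0,\qquad \rho^{-1}=\int e^{\theta x}\sigma(dx)<\infty,
$$
*and $\sigma$ is one of the following laws:*

(E) $\ \sigma(dx)=\mu e^{-\mu x}\,dx$, *with* $\mu>0$;

(A) $\ \sigma(dx)=\dfrac{c}{\Gamma(\nu)\Gamma(1-\nu)}\,(e^{cx}-1)^{-\nu}\,dx$, *with* $c>0$ *and* $0<\nu<1$;

(Q) $\ \sigma(\{nh\})=\dfrac{(z)_\infty}{(q)_\infty}\,\dfrac{(q/z)_n}{(q)_n}\,z^n$ *for* $n\ge0$, *with* $h>0$ *and* $0\le q<z<1$.

No moment, density or stationarity assumption is made. In case (A), $e^{-cS_k}$ has the generalized arcsine law Beta$(\nu,1-\nu)$. Case (Q) with $q=0$ is the geometric law.

The next theorem constructs the input for the two new families. Scale time so that $c=1$ or $h=1$. Define the distribution function
$$
\mathcal E(t)=\exp(-e^{-t})\ \ (t\in\mathbb R)\ \text{ in case (A)},\qquad \mathcal E(t)=(q^{t+1})_\infty\ \ (t\in\mathbb Z)\ \text{ in case (Q)}.
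$$
In case (Q), $\mathcal E(t)=0$ for $t<0$. Let $(A_k,Z_k)_{k\in\mathbb Z}$ be i.i.d. pairs, independent of the services, with $A_k\sim\pi$ and
$$
P(Z_k\le t\mid A_k)=\mathcal E(t-A_k)/\mathcal E(t),\qquad 0/0:=0 .
$$
Let $g_0=0$ and $g_k-g_{k-1}=A_k$.

THEOREM 1.2. *In case* (A), *and in case* (Q) *with $q>0$, the arrival times*
$$
a_k=\sup_{j\le k}\,(g_{j-1}+Z_j),\qquad k\in\mathbb Z,
$$
*have stationary ergodic increments with mean $EA_1>ES_1$. They do not form a renewal process. The equilibrium interdeparture times are nevertheless i.i.d. with law $\pi$.*

The solution of Problem 2 is part of the following corollary.

COROLLARY 1.1. *For a nontrivial renewal pair, the following hold in the normalized system.*

(a) *The law of the arrival sequence is unique.*

(b) *The number $Q_n$ of customers left behind by the $n$th departure is independent of $D_1,\dots,D_n$, and $P(Q_n\ge k)=\rho^k$.*

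(c) *If $\pi$ is exponential, the system is a stationary M/M/1 queue seen from a departure.*

*Organization of the paper.* Section 2 proves the main results, and Section 3 gives examples. The Appendix contains a uniqueness lemma and the convolution identity behind Theorem 1.2.

## 2. Proofs and discussions of main results.

In Sections 2.1–2.5, $(\sigma,\pi)$ is a nontrivial renewal pair, realized by a normalized sequence $a$. Let $\omega$ be the law of $a_1$, so that $\pi=\omega*\sigma$. For now, $\rho$ denotes $\omega(\{0\})$. Since $\pi\ne\sigma$, we have $\rho<1$.

2.1. *The hidden state.* Between $d_n$ and $d_{n+1}$, an observer of departures learns only that the next one has not yet occurred. As in [12], Section 2.2, and [14], the compensator of $d_{n+1}$ on this interval is
$$
\pi_n(dt-d_n)\big/\pi_n([t-d_n,\infty)),\qquad \pi_n=\omega_n*\sigma ,
$$
where $\omega_n$ is the conditional law of the next idle time given $D_1,\dots,D_n$. A renewal output means that $\pi_n=\pi$ for all $n$. This determines the conditional law of the whole hidden state
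$$
a^{(n)}=\big((a_{n+k}-d_n)^+\big)_{k\ge1}.
$$

LEMMA 2.1. *The state $a^{(n)}$ is independent of $(D_1,\dots,D_n)$ and has the law of $a$.*

PROOF. Condition on an event of positive probability determined by $D_1,\dots,D_n$. Then $a^{(n)}$ is a normalized arrival sequence, independent of $S_{n+1},S_{n+2},\dots$, that produces i.i.d. interdeparture times with law $\pi$. By Lemma A.1, it has the law of $a$. □

This property is a form of quasi-reversibility [15]. Let $Q$ be the number of zero terms of $a$, and let $\tau=(\tau_j)_{j\ge1}$ list its positive terms.

LEMMA 2.2. *We have $\rho>0$ and $P(Q=k)=(1-\rho)\rho^k$, and $Q$ is independent of $\tau$.*

PROOF. Suppose $\rho=0$. Put $w_0=\min\operatorname{supp}\omega$, and choose $s>0$ with $P(S_1\ge2s)>0$. Since $a^{(1)}_1\sim\omega$ is a.s. positive, it equals $(a_2-a_1)-S_1$ and is at least $w_0$. By independence, $a_2-a_1\ge w_0+2s$ a.s.

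The event $\{D_1\le w_0+s\}$ has positive probability. On it $S_1\le s$, and hence $a_1^{(1)}\ge w_0+s$. Lemma 2.1 then gives $a_1^{(1)}\ge w_0+s$ a.s., which contradicts the definition of $w_0$. So $\rho>0$.

Next,
$$
P(a_1>0\mid D_1\le\varepsilon)\le P(0<a_1\le\varepsilon)/\rho\longrightarrow0\qquad(\varepsilon\downarrow0).
$$
On $\{a_1=0,\ S_1\le\varepsilon\}$, each $a^{(1)}_k$ is within $\varepsilon$ of $a_{k+1}$. Letting $\varepsilon\downarrow0$ in Lemma 2.1 shows that, given $a_1=0$, the sequence $(a_{k+1})_{k\ge1}$ has the law of $a$. Hence $P(Q=k,\tau\in\cdot)=\rho^kP(Q=0,\tau\in\cdot)$. □

2.2. *The exponential tilt.* Put $M(x)=\#\{j:\tau_j\le x\}$. When $M(x)<\infty$, put $\vartheta_x\tau=(\tau_{M(x)+j}-x)_{j\ge1}$.

LEMMA 2.3. *There is a set $\mathbb T$, equal to $[0,\infty)$ or to $h\mathbb N_0$ for some $h>0$, that carries $\sigma$ and all the $\tau_j$. There is $\theta>0$ such that $\pi(dx)=\rho e^{\theta x}\sigma(dx)$ and*
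$$
E\big[\rho^{-M(x)}\Psi(\vartheta_x\tau)\big]=e^{\theta x}E\Psi(\tau) \tag{2}
$$
*for all $x\in\mathbb T$ and all measurable $\Psi\ge0$.*

PROOF. If $D_1=x$, the new state has $Q+M(x)-1$ zero terms, and its positive terms are $\vartheta_x\tau$. The number of zeros is a.s. finite, and $D_1=S_1$ on $\{Q\ge1\}$. So for $\sigma$-a.e. $x$, we have $M(x)<\infty$ a.s.

Let $0\le\Psi\le1$. We compute the law of $D_1$, weighted by $\Psi$ of the new positive terms, on the event that the new state has $k$ zeros. Split according to whether $Q\ge1$ or $Q=0$. Lemmas 2.1 and 2.2 give
$$
\rho^kE\Psi(\tau)\,\pi(dx)=\rho^{k+1}E\big[\rho^{-M(x)}\Psi(\vartheta_x\tau);M(x)\le k\big]\sigma(dx)+B_k(dx), \tag{3}
$$
where, with $T=\tau_1+S_1$,
$$
B_k(dx)=E\big[\Psi(\vartheta_T\tau);\ T\in dx,\ M(T)=k+1\big].
$$

Let $L(x)=E\rho^{-M(x)}$. Taking $\Psi=1$ in (3) shows that $\rho L\sigma\le\pi$. So the interval $I=\{L<\infty\}$ carries $\sigma$. For $x\in I$,
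$$
\rho^{-k}B_k([0,x])\le\rho^{-k}P(M(x)>k)\to0 .
$$
Divide (3) by $\rho^k$ and let $k\to\infty$. We obtain $\pi=\rho L\sigma$ on $I$. Using a countable determining class of functions $\Psi$, we also find that $\sigma$-a.e. $x$ belongs to
$$
G=\big\{x\in I:\ E[\rho^{-M(x)}\Psi(\vartheta_x\tau)]=L(x)E\Psi(\tau)\text{ for all }\Psi\ge0\big\}.
$$

The choice $\Psi=\rho^{-M(y)}$ gives $L(x+y)=L(x)L(y)$ for $x\in G$ and $y\ge0$. Since $G$ contains a positive point, $I=[0,\infty)$. Also $L>1$ on $G\setminus\{0\}$, since otherwise $\tau_1=\infty$. The set $G$ is closed under addition. By dominated convergence with bounded continuous $\Psi$, it is also closed under decreasing limits.

Let $h=\inf(G\setminus\{0\})$. If $h=0$, then $G=[0,\infty)$, and we take this set for $\mathbb T$.

Suppose $h>0$, so that $h\mathbb N_0\subset G$. Then $\sigma(\{0\})>0$ and $\omega\ll\pi\ll\sigma$, whence $P(\tau_1<h)=0$. Taking $x=nh$ and $\Psi=1_{\{\tau_1<h\}}$ shows that no $\tau_j$ lies in $(nh,nh+h)$. Let $\sigma'$ be the part of $\sigma$ outside $h\mathbb N_0$. Then
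$$
\rho(L-1)\sigma'=(\omega-\rho\delta_0)*\sigma' .
$$
If $\sigma'\ne0$, the left side charges $[0,\min\operatorname{supp}\sigma'+h)$ and the right side does not. So $\sigma'=0$, and we take $\mathbb T=h\mathbb N_0$.

In both cases $L$ is monotone and multiplicative on $\mathbb T$, so $L(x)=e^{\theta x}$ there, with $\theta>0$. □

A tilt relation between large deviation rate functions was found for fixed points of queues in [10]. Here the relation holds between the laws themselves.

LEMMA 2.4. *If $\mathbb T=[0,\infty)$, then $\sigma$ has a density $f$. Moreover, there is a locally finite positive measure $\ell$ on $[0,\infty)$ with $\ell*f=1$ a.e. on $(0,\infty)$.*

PROOF. Restricting the left side of (2) to $\{M(x)=0\}$ gives
$$
P(\tau_1-x\in C)\le e^{\theta x}P(\tau_1\in C),\qquad C\subset(0,\infty).
$$
Hence $t\mapsto\int_{(0,t]}e^{-\theta y}\omega(dy)$ is concave. Also $e^{\theta x}\ge1+(\rho^{-1}-1)P(\tau_1\le x)$, which says that $\omega((0,x])\le\rho(e^{\theta x}-1)$. Therefore
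$$
\omega=\rho\delta_0+\rho\theta e^{\theta t}H(t)\,dt,\qquad H(t)=P(V>t),
$$
for some random variable $V\ge0$ with $H(0)>0$. The equation $\omega*\sigma=\rho e^{\theta x}\sigma$ becomes
$$
(1-e^{-\theta x})\,\sigma(dx)=\theta\Big(\int_{[0,x)}H(x-y)e^{-\theta y}\sigma(dy)\Big)dx . \tag{4}
$$
So $\sigma$ has a density on $(0,\infty)$. An atom at $0$ would force this density to exceed a positive multiple of $1/x$ near $0$, which is impossible.

Let hats denote Laplace transforms, and put $\Lambda(s)=1/(s\hat\sigma(s))$. By (4), $\hat\sigma(s)=\hat\sigma(s+\theta)(1+\theta\hat H(s))$. Equivalently,
$$
\Lambda(s)=\frac{\Lambda(s+\theta)}{1-\eta(s)},\qquad \eta(s)=\frac{\theta}{s+\theta}\,Ee^{-sV}.
$$
Since $0\in\operatorname{supp}\sigma$, we have $\Lambda(s+n\theta)/\Lambda(n\theta)\to1$. Hence
$$
\Lambda(s)=\lim_{n\to\infty}\Lambda(n\theta)\prod_{j<n}\big(1-\eta(s+j\theta)\big)^{-1}.
$$
This is a limit of completely monotone functions, so Bernstein's theorem gives $\Lambda=\hat\ell$. □

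Similar products occur for exponential functionals of subordinators [3].

2.3. *The arrivals seen backward.* In the lattice case, scale so that $h=1$, and write $f(n)=\sigma(\{n\})$. "Almost every" will refer to Lebesgue or counting measure on $\mathbb T$.

For $x\in\mathbb T$, consider the points $x-\tau_j$, $j\le M(x)$, under the probability measure $e^{-\theta x}\rho^{-M(x)}\cdot P$. By (2), these configurations on $[0,x)$ are consistent as $x$ grows. They define a random sequence
$$
0\le u_1\le u_2\le\cdots\le\infty .
$$
Let $\alpha_k$ be the law of $u_k$ restricted to $\mathbb T$, and put $F_k(x)=P(u_k<x)$. By construction $E\rho^{\#\{k:\,u_k<x\}}=e^{-\theta x}$, that is,
$$
(1-\rho)\sum_{k\ge1}\rho^{k-1}F_k(x)=1-e^{-\theta x},\qquad x\in\mathbb T. \tag{5}
$$
Thus each $\alpha_k$ has a bounded density, and $\sum_k\alpha_k$ has full support in $\mathbb T$. Also $F_1(x)>0$ for every positive $x\in\mathbb T$.

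LEMMA 2.5. *For every $k\ge1$, every $s\in\mathbb T$ and a.e. $x>s$,*
$$
E\big[f(u_k-s);\ s\le u_k<x\le u_{k+1}\big]=f(x-s)\,P(s\le u_k<x). \tag{6}
$$

PROOF. Insert (2) and $\pi=\rho e^{\theta x}\sigma$ into (3). For $j\ge1$, $\Psi\ge0$ and a.e. $y$, this gives
$$
E\big[\rho^{-M(y)}f(y-\tau_1)\Psi(\vartheta_y\tau);M(y)=j\big]=f(y)\,E\big[\rho^{-M(y)}\Psi(\vartheta_y\tau);M(y)\ge j\big].
$$
Take $y=x-s$, $j=k-i$ and $\Psi=\rho^{-M(s)}1_{\{M(s)=i\}}$. Here $i$ is the number of backward points below $s$, and $y-\tau_1=u_k-s$ on the left side. Sum over $0\le i<k$ and multiply by $e^{-\theta x}$. □

Identity (6) determines the joint law of $(u_k,u_{k+1})$ from the law of $u_k$. We now show that these joint laws can be positive for all $k$ only if $f$ is on the list.

2.4. *Necessity in the lattice case.* Put $f_n=f(n)/f(0)$ and $J_k(u,x)=P(u_k=u,\ u_{k+1}\ge x)$. Then (6) reads
$$
\sum_{u=s}^{x-1}f_{u-s}J_k(u,x)=f_{x-s}\sum_{u=s}^{x-1}\alpha_k(u). \tag{7}
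$$
Taking $x=s+1$ gives $P(u_{k+1}=u_k=s)=\nu\alpha_k(s)$, where $\nu=1-f_1$. In particular, $\alpha_k(0)=\nu^{k-1}\alpha_1(0)$.

If $f_n=f_1^n$ for all $n$, we are in case (Q) with $q=0$. Otherwise let $n\ge2$ be the least index with $f_n\ne f_1^n$. Induction in (7) gives $J_k(s,s+j)=f_1^j\alpha_k(s)$ for $1\le j<n$, and then
$$
J_k(s,s+n)=f_1^n\alpha_k(s)+(f_n-f_1^n)\sum_{u=s}^{s+n-1}\alpha_k(u).
$$
Since $0\le J_k(s,s+n)\le\alpha_k(s)$, we get $\alpha_k(s+1)\le C\alpha_k(s)$, with $C=|f_n-f_1^n|^{-1}$. Hence
$$
\alpha_k(s)\le C^s\nu^{k-1}.
$$

If $\nu=0$, then $u_2=\infty$ a.s. Equation (7) with $k=1$ and $s=0$ then gives $f_x\ge\alpha_1(0)>0$ for all $x$, which is impossible. So $\nu>0$, and
$$
\nu^{-k-1}\alpha_{k+1}(y)-\nu^{-k}\alpha_k(y)=\nu^{-k-1}P(u_k<u_{k+1}=y)\ge0 .
$$
Thus $\nu^{-k}\alpha_k(y)$ increases to a finite limit $\beta(y)$, which is positive by (5). The right side above tends to $0$, so $\nu^{-k}J_k(u,x)\to f_1\beta(u)$. In the limit, (7) becomes
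$$
f_1\sum_{j<n}f_j\,\beta(s+j)=f_n\sum_{j<n}\beta(s+j),\qquad s\ge0,\ n\ge1. \tag{8}
$$

Since $\sigma$ is not a point mass, (8) forces $f_1>0$. For $n=2$ it gives
$$
(f_2-f_1^2)\beta(s+1)=(f_1-f_2)\beta(s).
$$
As $0<f_1<1$, the two coefficients cannot both vanish. Hence $\beta(s)=\beta(0)q^{-s}$ for some $q>0$. Subtracting (8) for consecutive values of $n$ yields
$$
\frac{f_{n+1}}{f_n}=1-\frac{\nu}{1+q+\dots+q^n}.
$$
If $q\ge1$, then $f_n\ge f_1/n$, which is not summable. So $q<1$. With $z=1-\nu(1-q)\in(q,1)$, the ratio equals $(z-q^{n+1})/(1-q^{n+1})$. This is case (Q).

2.5. *Necessity in the continuous case.* If $\ell$ is a multiple of Lebesgue measure on $(0,\infty)$, then $1/\hat\sigma(s)=s\hat\ell(s)$ is affine, and we are in case (E). Assume from now on that it is not.

*Step 1: The joint law.* Fix $u\ge0$. In (6), put $s=u+t$ and $x=u+w$, and integrate against $\ell(dt)$. Use $\ell*f=1$, and subtract the result from $P(u<u_k<x)$. For a.e. $w>0$ we obtain
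$$
P(u<u_k,\ u_{k+1}<u+w)=\int_{[0,w)}\big[F_k(u+t)-F_k(u)\big]f(w-t)\,\ell(dt). \tag{9}
$$

*Step 2: Ties.* Put $\lambda(w)=w^{-1}\int_{[0,w)}t\,f(w-t)\,\ell(dt)$. Integrate (9) against $\varphi(u)\,du/w$, where $\varphi$ is continuous with compact support in $(0,\infty)$. Let $w\downarrow0$ outside a null set.

The left side tends to $E[\varphi(u_k);u_{k+1}=u_k]$. The right side is $\lambda(w)E\varphi(u_k)+o(1)$. So $\lambda(w)$ has an essential limit $\nu\in[0,1]$, and for every $k$,
$$
P(u_{k+1}=u_k\in\cdot\,)=\nu\alpha_k . \tag{10}
$$
Let $\kappa_k=\limsup_{x\downarrow0}F_k(x)/x$, which is finite by (5). Taking $u=0$ in (9), and using the continuity of $F_{k+1}$, gives $\kappa_{k+1}\le\nu\kappa_k$.

*Step 3: A bound uniform in $k$.* Let $\ell_u$ be the translate of $\ell$ by $u$. Convolving (9) with $\ell$ in the variable $w$, and then differentiating, gives an identity of measures:
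$$
[F_k(y)-F_k(u)]\,\ell_u(dy)=\big(\ell*P(u_k>u,\ u_{k+1}\in\cdot\,)\big)(dy).
$$
Subtract the same identity for $u+\varepsilon$. On $\{y>u+\varepsilon\}$ we get
$$
\begin{aligned}
[F_k(y)-F_k(u+\varepsilon)]\,(\ell_u-\ell_{u+\varepsilon})(dy)
={}&\big(\ell*P(u<u_k\le u+\varepsilon,\ u_{k+1}\in\cdot\,)\big)(dy)\\
&-[F_k(u+\varepsilon)-F_k(u)]\,\ell_u(dy).
\end{aligned} \tag{11}
$$

By our assumption on $\ell$, there is a smooth $\varphi$, compactly supported in some interval $(t_1,t_2)$ with $t_1>0$, such that $\int\varphi'\,d\ell\ne0$. Testing against $\varphi$ shows that the total variation of $\ell-\ell_\varepsilon$ on $(t_1,t_2)$ is at least a positive constant times $\varepsilon$. This holds for all $\varepsilon\le\varepsilon_0$, where we may take $\varepsilon_0<t_1$.

On $(u+t_1,u+t_2)$, the right side of (11) has total variation at most $2\ell([0,t_2])\,[F_k(u+\varepsilon)-F_k(u)]$. Therefore
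$$
F_k(u+t_1)-F_k(u+\varepsilon)\le\frac C\varepsilon\,\big[F_k(u+\varepsilon)-F_k(u)\big],
$$
with $C$ independent of $k$, $u$ and $\varepsilon\le\varepsilon_0$.

Taking $u=0$ and $\varepsilon\downarrow0$ gives $F_k(t_1)\le C\kappa_k$. Taking $\varepsilon=\varepsilon_0$ gives $F_k(u+t_1)\le C'F_k(u+\varepsilon_0)$. Iterating, and using Step 2, we obtain
$$
F_k(x)\le C(x)\,\nu^{k-1},\qquad k\ge1,\ x>0. \tag{12}
$$
If $\nu=0$, then $F_2\equiv0$. Then (9) with $k=1$ and $u=0$ forces $\ell((0,\infty))=0$, against our assumption. So $\nu>0$.

*Step 4: The limit $k\to\infty$.* By (10),
$$
\nu^{-k-1}\alpha_{k+1}-\nu^{-k}\alpha_k=\nu^{-k-1}P(u_k<u_{k+1}\in\cdot\,).
$$
By (12), the measures $\nu^{-k}\alpha_k$ therefore increase to a locally finite measure $\beta$, and
$$
\sum_k\nu^{-k}P(u_k<u_{k+1}<x)<\infty\qquad\text{for all }x. \tag{13}
$$
By (5), $\beta$ is absolutely continuous and has full support. The left side of (6) equals
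$$
(1-\nu)\int_{[s,x)}f(u-s)\,\alpha_k(du)-E\big[f(u_k-s);\ s\le u_k<u_{k+1}<x\big].
$$
The integral of the last expectation over $s$ is at most $P(u_k<u_{k+1}<x)$. By (13), this expectation is $o(\nu^k)$ for a.e. $(s,x)$.

Put $b_s(t)=\beta([s,s+t))$ and $K_s(t)=\int_0^tf\,db_s$. Multiplying (6) by $\nu^{-k}$ and letting $k\to\infty$ gives
$$
f(t)\,b_s(t)=(1-\nu)K_s(t)\qquad\text{for a.e. }(s,t).
$$
In particular $\nu<1$. For a.e. $s$, we get $K_s'=(1-\nu)K_sb_s'/b_s$ a.e. So $K_s$ is a multiple of $b_s^{1-\nu}$, and $f$ is a.e. a positive multiple of $b_s^{-\nu}$. By continuity in $s$, all the functions $b_s$ are proportional to $b_0$. Thus
$$
b_0(s+t)=b_0(s)+\gamma(s)\,b_0(t)
$$
for some positive function $\gamma$.

Symmetry in $s$ and $t$ gives $\gamma=1+\gamma_0b_0$ for a constant $\gamma_0$. So either $b_0$ is additive or $1+\gamma_0b_0$ is multiplicative. Hence $b_0(t)$ is proportional to $t$, or to $(e^{ct}-1)/c$ with $c\ne0$. Since $b_0^{-\nu}$ is integrable and $\nu<1$, only the second form with $c>0$ is possible. This is case (A). Together with Lemma 2.3, this proves the necessity in Theorem 1.1.

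2.6. *Proof of Theorem 1.2.* Write $f$ for the density of $\sigma$. Integrals are sums in the lattice case. By Lemma A.2, there is a function $\ell$ with $\ell*f=1$ such that, for all $r$ and $w$ (with $w>0$ in case (A) and $w\ge0$ in case (Q)),
$$
\int_{[0,\infty)}\frac{\mathcal E(r+y)\,\mathcal E(r+w)}{\mathcal E(r+y+w)}\,f(y)\,dy=\int_{[0,w]}\ell(w-y)\,\mathcal E(r+y)f(y)\,dy . \tag{14}
$$

*One customer.* Let $(A,Z,S)$ be a copy of $(A_1,Z_1,S_1)$. Let $X$ be independent of it, with density proportional to $e^{-\theta x}\mathcal E(x)$. Put
$$
W=(Z-X)^+,\qquad D=W+S,\qquad X'=X+D-A .
$$
We claim that
$$
(X',D)\ \text{has the law of}\ (X,A). \tag{15}
$$

Let $R=X-A=X'-D$. Given $R=r$, the tilts cancel, so $A$ has density $\mathcal E(r+y)f(y)/N_r$, where $N_r$ is a normalizing constant. Also
$$
P(W\le w\mid R=r,\ A=y)=\mathcal E(r+w)/\mathcal E(r+y+w).
$$
So $N_rP(W\le w\mid R=r)$ is the left side of (14). Convolve (14) with $f$ and use $\ell*f=1$. This gives $P(D\le\cdot\mid R)=P(A\le\cdot\mid R)$. Hence $(R,D)$ has the law of $(R,A)$, which proves (15).

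*The stationary queue.* Put $Y_k=a_k-g_k$. A telescoping product gives $P(Y_k\le t\mid g)=\mathcal E(t)$. Thus $Y_k$ is independent of $g$ and has finite variance. The increments $a_k-a_{k-1}=A_k+Y_k-Y_{k-1}$ are a shift-equivariant function of an i.i.d. sequence. They are therefore stationary and ergodic, with mean $EA_1>ES_1$.

The equilibrium departure times, as constructed by Loynes [17], are
$$
d_k=\sup_{j\le k}(a_j+S_j+\dots+S_k)=\sup_{j\le k}(g_{j-1}+Z_j+S_j+\dots+S_k).
$$
So $X_k=d_k-g_k$ is a stationary Markov chain satisfying
$$
X_k=\max(X_{k-1},Z_k)+S_k-A_k,\qquad D_k=(Z_k-X_{k-1})^++S_k .
$$
Iterating the recursion $n$ times, the initial value enters only through the term $X_0+\sum_{k\le n}(S_k-A_k)$, which tends to $-\infty$. So the invariant law is unique, and by (15) it is the law of $X$. Induction using (15) now shows that $D_1,\dots,D_n$ are i.i.d. with law $\pi$ and independent of $X_n$.

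*The input is not a renewal process.* Since $E[Y_n-Y_0\mid g]=0$,
$$
\operatorname{Var}(a_n-a_0)=n\operatorname{Var}A_1+\operatorname{Var}(Y_n-Y_0),
$$
and the last term is bounded. For a renewal input it would be proportional to $n$, hence zero. But $Y_1-Y_0=-A_1<0$ on the event $\{A_1>0,\ Z_1\le Y_0\}$, which has positive probability. □

2.7. *Proofs of Theorem 1.1 and Corollary 1.1.* Necessity was shown in Sections 2.2–2.5. Sufficiency in case (E), and in case (Q) with $q=0$, is the output theorem for exponential or geometric interarrival and service times [4, 13, 8]. The remaining cases follow from Theorem 1.2, on moving the time origin to $d_0$.

In the corollary, (a) is Lemma A.1, and (b) follows from Lemmas 2.1–2.3. For (c), $\sigma$ is a tilt of $\pi$ and hence exponential. Burke's theorem and (a) then identify the arrivals. □

## 3. Examples.

*The arcsine queue.* Take case (A) with $c=1$ and $0<\theta<\nu$. Then
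$$
e^{-S_k}\sim\mathrm{Beta}(\nu,1-\nu),\qquad e^{-D_k}\sim\mathrm{Beta}(\nu-\theta,1-\nu).
$$
With i.i.d. standard exponential variables $E_j$, independent of $g$, the arrivals are
$$
e^{a_k}=\sup_{j\le k}\frac{e^{g_j}-e^{g_{j-1}}}{E_j}.
$$
This is an extremal process [9] sampled along a geometric random walk. Customers arrive in batches, since $P(a_k=a_{k-1})=Ee^{-A_1}=(\nu-\theta)/(1-\theta)$. The number left behind by a departure is geometric, with ratio
$$
\rho=\frac{\Gamma(\nu)\Gamma(1-\theta)}{\Gamma(\nu-\theta)}.
$$
Each arrival time is a random walk position plus a Gumbel error, and the departure times again form a random walk with the same step law. As $\theta$ ranges over $(0,\nu)$, every throughput in $(0,1/ES_1)$ occurs.

*Service laws that never give renewal output.* Let $\sigma$ be a gamma law of shape other than $1$, a nontrivial finite mixture of exponentials, a lognormal or Pareto law, or a nonconstant bounded law. By Theorem 1.1, no arrival process independent of the services produces renewal departures unless the server is never idle.

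*A tandem.* Feed the departures of a queue from Theorem 1.2 into a second server with an arbitrary service law, initially empty. The second station is a GI/GI/1 queue. By Corollary 1.1(b), its state at each departure from the first station is independent of the number of customers left there.

**4. Conclusions.** We have classified the first-in first-out single-server queues with i.i.d. services and renewal output, with no restriction on the arrival process beyond its independence of the services. Besides the exponential and geometric cases, there are exactly two families, and their inputs are explicit.

In the new families the output differs in law from the input. They are therefore not fixed points of the queue, and they do not give stationary last-passage models. The corresponding classification for several servers and general input is not addressed here.

## APPENDIX A: TWO LEMMAS

**A.1. The output determines the input.** We use Titchmarsh's theorem [20] in the following form. Suppose $\varphi$ is bounded and measurable, vanishes on $(-\infty,0)$, and satisfies $\varphi*\sigma=0$ on $(-\infty,T)$. If $\min\operatorname{supp}\sigma=0$, then $\varphi=0$ a.e. on $(-\infty,T)$.

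LEMMA A.1. *For a given $\sigma$ in the normalized system, the law of $(d_k)$ determines the law of $(a_k)$.*

PROOF. Take two arrival laws with the same departure law, and fix $n$. For $0\le k\le n$, let $\Delta_k$ be the difference of the two distribution functions of the nondecreasing vector
$$
(d_1,\dots,d_k,\ a_{k+1}\vee d_k,\dots,a_n\vee d_k).
$$
Then $\Delta_n=0$, and we must show that $\Delta_0=0$.

Let $T=\min_{j>k}t_j$, with $T=\infty$ if $k=n$. For $t_k\le T$, recursion (1) gives
$$
\Delta_k(t_1,\dots,t_n)=\int\Delta_{k-1}(t_1,\dots,t_k-s,\dots,t_n)\,\sigma(ds).
$$
If $\Delta_k=0$, Titchmarsh's theorem and right-continuity give $\Delta_{k-1}=0$ whenever $t_k\le T$. Since the vectors are nondecreasing, $\Delta_{k-1}$ is unchanged when $t_k$ is replaced by $t_k\wedge T$. So $\Delta_{k-1}=0$ everywhere. □

**A.2. The convolution identity.**

LEMMA A.2. *The relation $\ell*f=1$ and identity* (14) *hold with*
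$$
\ell(t)=(1-e^{-t})^{\nu-1}\ \text{ in case (A)},\qquad \ell(n)=\frac{(q)_\infty}{(z)_\infty}\frac{(z)_n}{(q)_n}\ \text{ in case (Q) with }q>0.
$$

PROOF. *Case* (A). Put $t=e^{-w}$ and $C=1/(\Gamma(\nu)\Gamma(1-\nu))$. The left side of (14) is
$$
E\exp\{-e^{-r}(t+(1-t)B)\},\qquad B\sim\mathrm{Beta}(\nu,1-\nu).
$$
The variable $t+(1-t)B$ has density $C(v-t)^{\nu-1}(1-v)^{-\nu}$ on $(t,1)$. The substitution $v=e^{-y}$ maps $\ell(w-y)f(y)\,dy$ on $(0,w)$ to the same density. This proves both assertions.

*Case* (Q). We use the $q$-binomial theorem [11], in the forms
$$
\sum_{n\ge0}\frac{(b)_n}{(q)_n}v^n=\frac{(bv)_\infty}{(v)_\infty}\quad(|v|<1),\qquad (v)_n=\sum_{i=0}^n\binom ni_{\!q}(-v)^iq^{i(i-1)/2}.
$$
The generating functions of $f$ and $\ell$ have product $(qv)_\infty/(v)_\infty=1/(1-v)$. So $\ell*f=1$.

If $r+w<0$, both sides of (14) vanish. Otherwise divide by $\mathcal E(r+w)$ and put $x=q^{r+1}$. The claim becomes
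$$
\sum_{y\ge0}f(y)\,(xq^y)_w=\sum_{y=0}^w\ell(w-y)f(y)\,(xq^y)_{w-y}.
$$
Both sides are polynomials in $x$. We compare the coefficients of $(-x)^iq^{i(i-1)/2}$ for $0\le i\le w$. On the left the coefficient is
$$
\binom wi_{\!q}\sum_{y\ge0}f(y)q^{iy}=\binom wi_{\!q}\frac{(z)_i}{(q)_i}.
$$
On the right it is
$$
\frac{(z)_i}{(q)_i}\sum_{y=0}^{w-i}\frac{(zq^i)_{w-i-y}}{(q)_{w-i-y}}\,\frac{(q/z)_y}{(q)_y}\,(zq^i)^y .
$$
The last sum is the coefficient of $v^{w-i}$ in
$$
\frac{(zq^iv)_\infty}{(v)_\infty}\cdot\frac{(q^{i+1}v)_\infty}{(zq^iv)_\infty}=\frac{(q^{i+1}v)_\infty}{(v)_\infty}.
$$
That coefficient is $(q^{i+1})_{w-i}/(q)_{w-i}=\binom wi_q$, as required. □

## REFERENCES

[1] Anantharam, V. and Verdú, S. (1996). Bits through queues. *IEEE Trans. Inform. Theory* **42** 4–18.

[2] Berman, M. and Westcott, M. (1983). On queueing systems with renewal departure processes. *Adv. in Appl. Probab.* **15** 657–673.

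[3] Bertoin, J. and Yor, M. (2001). On subordinators, self-similar Markov processes and some factorizations of the exponential variable. *Electron. Comm. Probab.* **6** 95–106.

[4] Burke, P. J. (1956). The output of a queuing system. *Oper. Res.* **4** 699–704.

[5] Daley, D. J. (1968). The correlation structure of the output process of some single server queueing systems. *Ann. Math. Statist.* **39** 1007–1019.

[6] Daley, D. J. (1976). Queueing output processes. *Adv. in Appl. Probab.* **8** 395–415.

[7] Disney, R. L., Farrell, R. L. and de Morais, P. R. (1973). A characterization of M/G/1 queues with renewal departure processes. *Management Sci.* **19** 1222–1228.

[8] Draief, M., Mairesse, J. and O'Connell, N. (2005). Queues, stores, and tableaux. *J. Appl. Probab.* **42** 1145–1167.

[9] Dwass, M. (1964). Extremal processes. *Ann. Math. Statist.* **35** 1718–1725.

[10] Ganesh, A., O'Connell, N. and Prabhakar, B. (2003). Invariant rate functions for discrete-time queues. *Ann. Appl. Probab.* **13** 446–474.

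[11] Gasper, G. and Rahman, M. (2004). *Basic Hypergeometric Series*, 2nd ed. Cambridge Univ. Press.

[12] Guo, X. and Zeng, Y. (2008). Intensity process and compensator: A new filtration expansion approach and the Jeulin–Yor theorem. *Ann. Appl. Probab.* **18** 120–142.

[13] Hsu, J. and Burke, P. J. (1976). Behavior of tandem buffers with geometric input and Markovian output. *IEEE Trans. Commun.* **24** 358–361.

[14] Jacod, J. (1975). Multivariate point processes: Predictable projection, Radon–Nikodym derivatives, representation of martingales. *Z. Wahrsch. Verw. Gebiete* **31** 235–253.

[15] Kelly, F. P. (1979). *Reversibility and Stochastic Networks*. Wiley, Chichester.

[16] Laslett, G. M. (1975). Characterising the finite capacity GI/M/1 queue with renewal output. *Management Sci.* **22** 106–110.

[17] Loynes, R. M. (1962). The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* **58** 497–520.

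[18] Martin, J. B. (2009). Batch queues, reversibility and first-passage percolation. *Queueing Syst.* **62** 411–427.

[19] Sahasranand, K. R. and Tchamkerten, A. (2023). Feedback increases the capacity of queues with bounded service times. arXiv:2309.14145.

[20] Titchmarsh, E. C. (1926). The zeros of certain integral functions. *Proc. London Math. Soc.* (2) **25** 283–302.
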